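\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hu}{\hat u}
\newcommand{\hm}{\hat m}

\title{\bf A short proof of edge universality\\ for Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

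\begin{document}
\maketitle

\begin{abstract}
Landon and Yau proved that Dyson Brownian motion, started from deterministic data with a square root edge above a scale $\eta_*\geq N^{-2/3}$, has GOE edge statistics at times $t\gg\sqrt{\eta_*}$. We give a short proof of their theorem, with the explicit error $(\log N)^{16}(Nt^3)^{-1/12}$. The argument consists of two applications of It\^o's formula, a contour integral and a maximum principle. It takes no local law or rigidity estimate as input, and it does not need optimal control of the extremal eigenvalue.
\end{abstract}

\section{Introduction}

The extremal eigenvalues of a large random matrix are expected to fluctuate in a way that depends only on its symmetry class. For the Gaussian Orthogonal Ensemble (GOE) the limiting law was found by Tracy and Widom \cite{TW}. A general method for reaching other ensembles is the three-step strategy described in \cite{EY}. One locates the eigenvalues by a local law, proves universality after adding a small Gaussian matrix, and then removes that matrix by a comparison argument. The middle step concerns Dyson Brownian motion (DBM) \cite{Dyson} alone. It asks how soon the flow forgets its initial data.

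At the spectral edge this question was answered by Landon and Yau \cite{LY}. If a deterministic matrix $V$ has a square root edge above the scale $\eta_*$, then $V+\sqrt t\,G$, with $G$ a GOE matrix, has the edge statistics of the GOE once $t\gg\sqrt{\eta_*}$, up to an error $N^{-c}$. Their proof needs optimal rigidity for a family of interpolating ensembles, which they obtain from fluctuation averaging and a detailed study of the free convolution. They then couple two flows as in \cite{BEYY}, and control the difference by a short-range approximation, finite speed of propagation and the energy estimate of \cite{BEY}.

Several parts of this argument have since been replaced. Adhikari and Huang \cite{AdH} and Aggarwal and Huang \cite{AgH} proved optimal edge rigidity by the method of characteristics; for universality they combine it with the analysis of \cite{LY}. Bourgade \cite{B} found a short proof of relaxation, with the optimal rate, for Wigner initial data. It uses an observable attached to the interpolating ensembles, and takes their rigidity as input. Landon and Xian \cite{LX} proved a finer homogenization result at the edge. A different route identifies the limit through a characterization theorem, by pole evolution \cite{HZ,HXX} or by loop equations \cite{BH}. These theorems give convergence in law without a rate, and \cite{HXX} concerns times of order one. For the Green function approach to deformed matrices, see \cite{LS}.

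The purpose of this paper is to prove the theorem of \cite{LY} by a shorter argument, in which all the necessary estimates are derived from the equation of motion. From random matrix theory we quote only the basic properties of Dyson's equation and a tail bound for the extremal GOE eigenvalue. There is no interpolation, short-range approximation, finite speed estimate or energy estimate. The analysis of the free convolution reduces to a Taylor expansion at one real point.

To describe the proof, rescale so that the gaps at the edge are of order one. The time becomes $T\asymp N^{1/3}t$, and in a frame moving with the edge the Stieltjes transform is close to $\ii\sqrt z$. Fix a length $L\gg1$ and split the interaction as
\begin{equation}\label{eq:split}
\frac1d=\frac{d}{d^2+L^2}+g(d),\qquad g(d):=\frac{L^2}{d(d^2+L^2)}.
\end{equation}
Summed over the particles, the first term is a Stieltjes transform at height $L$, which is known up to an error of about $1/L+L/T$. Because of the square root, this term is a \emph{decreasing} function of position, with slope of order $-L^{-1/2}$. The second term is decreasing on each half-line and decays quickly, so it has a favorable sign in the maximum principle, up to small errors. Hence two flows driven by the same noise approach each other in the supremum norm at rate $L^{-1/2}$, until their distance is about $L^{1/2}(1/L+L/T)$. For $L\approx T^{1/2}$ this is $T^{-1/4}$.

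This choice of $L$ brings a second saving. We only have to know that no particle is more than $L$ outside the edge, which is far weaker than optimal edge rigidity. A bound on the scale $T^{1/2}$ follows from one application of It\^o's formula to the variational expression for the edge.

Many of the tools are borrowed. The coupling is that of \cite{BEYY}. Maximum principles with a kernel regularized at a mesoscopic height were used in the bulk in \cite{BY,B}, and the monotonicity of coupled flows is used in \cite{AgH,HZ}. The restoring rate $L^{-1/2}$ is a dynamical form of the convexity exploited in \cite{BEY}. Landon \cite{L} couples the extremal particles of two flows in equilibrium. Lemma~\ref{lem:char} is a version of the estimate of Huang and Landon \cite{HL} (see also \cite{vSW}), and the contour argument in Section~\ref{sec:rig} is Pleijel's \cite{P}. Section~\ref{sec:out} is in the spirit of the barrier method of \cite{BSS}. What we have not found in the literature is the use of \eqref{eq:split} to obtain a contraction at the edge, and its combination with the barrier argument.

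Section~\ref{sec:main} contains the statement. In Section~\ref{sec:dbm} we prove it, given three a priori estimates. These are established in Sections~\ref{sec:out} and~\ref{sec:ll}. The one deterministic lemma is proved in Section~\ref{sec:fc}.

\subsection{Asymptotic notation}

Throughout, $N$ is sufficiently large. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the parameters $C_V$ and $\eps$ below. We write $X\asymp Y$ if $cY\leq X\leq CY$. An event holds with \emph{overwhelming probability} if, for every $D>0$, its complement has probability at most $N^{-D}$ for large $N$. The square root is the principal branch, so that $\Im(\ii\sqrt z)=\Re\sqrt z>0$ when $\Im z>0$.

\section{Definition of model and main results}\label{sec:main}

Let $V$ be a deterministic diagonal matrix with entries $V_1\leq\dots\leq V_N$. Let $G$ be a GOE matrix, with entries of variance $(1+\delta_{ij})/N$. Set
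\[
H_t:=V+\sqrt t\,G,\qquad m_V(z):=\frac1N\sum_i\frac1{V_i-z}.
\]
We write $\lambda_1\leq\dots\leq\lambda_N$ for the eigenvalues of $H_t$, and $\mu_1\leq\dots\leq\mu_N$ for those of a GOE matrix. The class of initial data is that of \cite[Definition 2.1]{LY}.

\begin{defn}\label{def:reg}
Let $\eta_*=N^{-\phi_*}$ with $0<\phi_*\leq2/3$. The matrix $V$ is \emph{$\eta_*$-regular}, with constant $C_V$, if the following hold.
\begin{enumerate}
\item Up to a factor $C_V$ in either direction, $\Im m_V(E+\ii\eta)$ equals $\eta/\sqrt{|E|+\eta}$ for $-1\leq E\leq0$, $\eta_*\leq\eta\leq10$, and equals $\sqrt{E+\eta}$ for $0\leq E\leq1$, $\sqrt{\eta_*E}+\eta_*\leq\eta\leq10$.
\item The interval $[-1,-\eta_*]$ contains no $V_i$.
\item $\|V\|\leq N^{C_V}$.
\end{enumerate}
\end{defn}

Any number of the $V_i$ may lie below $-1$, so the edge need not be extremal. Let $i_0$ be the first index with $V_{i_0}\geq-1/2$. The constants $E_-$ and $\gamma_0\asymp1$ in the theorem are defined in Section~\ref{sec:fcdef}.

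\begin{thm}\label{thm:main}
Fix $\eps>0$. Let $V$ be $\eta_*$-regular and let $N^\eps\sqrt{\eta_*}\leq t\leq N^{-\eps}$. The $\lambda_i$ and the $\mu_i$ can be coupled so that, with overwhelming probability,
\begin{equation}\label{eq:main}
\max_{1\leq i\leq(Nt^3)^{1/4}}\Big|\gamma_0N^{2/3}(\lambda_{i_0+i-1}-E_-)-N^{2/3}(\mu_i+2)\Big|\leq\frac{(\log N)^{16}}{(Nt^3)^{1/12}}.
\end{equation}
In particular, if $k\geq0$ is fixed and $F:\rr^{k+1}\to\rr$ satisfies $\|F\|_\infty+\|\nabla F\|_\infty\leq C$, then
\begin{equation}\label{eq:mainF}
\Big|\ee F\Big(\big(\gamma_0N^{2/3}(\lambda_{i_0+i}-E_-)\big)_{i=0}^k\Big)-\ee F\Big(\big(N^{2/3}(\mu_{1+i}+2)\big)_{i=0}^k\Big)\Big|\leq N^{-\eps/5}.
\end{equation}
\end{thm}

\noindent{\bf Remark.}
\begin{enumerate}
\item The estimate \eqref{eq:mainF} is \cite[Theorem 2.2]{LY}. The lower bound on $t$ is printed there as $N^\eps\eta_*$. This is a misprint for $N^\eps\sqrt{\eta_*}$, which is the condition in the abstract, the introduction and Section~7 of that paper. The printed version is false. Indeed, take $V_i=(i/N)^{2/3}$, $\eta_*=N^{-2/3}$ and $t=N^{-1/2}$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\lambda_1\leq2t/N$, so the variance of $N^{2/3}\lambda_1$ tends to zero.
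\item From Definition~\ref{def:reg} we use only the second condition and the case $E=0$ of the first, namely
\begin{equation}\label{eq:axis}
\Im m_V(\ii\eta)\asymp\sqrt\eta,\qquad\eta_*\leq\eta\leq1.
\end{equation}
\item The proof applies to the GUE as well. In that case the factor $\sqrt2$ in \eqref{eq:dbm} becomes $1$, and the term $m_s''$ in \eqref{eq:ito} is absent.
\end{enumerate}

\subsection{Free convolution}\label{sec:fcdef}

The edge of the free convolution of $V$ with the semicircle law is a critical value of $\xi\mapsto\xi-tm_V(\xi)$; see \cite{Biane}. We need only the following facts about the critical point. They are proved in Section~\ref{sec:fc}.

\begin{lem}\label{lem:fc}
Under the assumptions of Theorem~\ref{thm:main}, the equation $tm_V'(\xi_-)=1$ has a unique solution $\xi_-\in[-1/2,-2\eta_*]$. It satisfies
\[
-\xi_-\asymp t^2,\qquad\min_i|V_i-\xi_-|\geq ct^2,\qquad m_V''(\xi_-)\asymp t^{-3}.
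\]
\end{lem}

As in \cite{LY}, we put
\begin{equation}\label{eq:Egamma}
E_-:=\xi_--tm_V(\xi_-),\qquad\gamma_0:=\bigg(\frac{t^3}N\sum_i\frac1{(V_i-\xi_-)^3}\bigg)^{-1/3}.
\end{equation}
Then $\gamma_0\asymp1$. Also $|E_-|\leq C\sqrt t$, since $|m_V(\xi_-)|^2\leq m_V'(\xi_-)=1/t$.

\subsection{Results quoted from the literature}

We use DBM in the normalization
\begin{equation}\label{eq:dbm}
\dd u_j=\sqrt2\,\dd B_j+\sum_{k\neq j}\frac{\dd s}{u_j-u_k},
\end{equation}
with $N$ particles and independent standard Brownian motions $B_j$.

\begin{enumerate}
\item[(A)] \cite[Theorem 4.3.2 and Proposition 4.3.5]{AGZ}. For weakly increasing initial data, \eqref{eq:dbm} has a unique strong solution. It is continuous, and strictly ordered for $s>0$. As a process it has the law of the eigenvalues of $\operatorname{diag}(u(0))+W(s)$, where $W$ is the symmetric matrix Brownian motion with $W(s)$ distributed as $\sqrt{Ns}\,G$.
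\item[(B)] \cite[Theorem 1]{LR}. For $0<h\leq2N^{2/3}$ we have $\pp[\mu_1\leq-2-hN^{-2/3}]\leq Ce^{-ch^{3/2}}$. By symmetry, $\|G\|\leq3$ with overwhelming probability.
\end{enumerate}
We also use the standard fact that a continuous local martingale, started at $0$ and with quadratic variation at most $\sigma^2$, reaches the level $h>0$ with probability at most $e^{-h^2/(2\sigma^2)}$.

\section{DBM calculations}\label{sec:dbm}

Set
\[
a:=\gamma_0N^{2/3},\qquad T:=a^2t/N\asymp N^{1/3}t,
\]
so that $cN^\eps\leq T\leq CN^{1/3-\eps}$. We fix the scales
\begin{equation}\label{eq:scales}
\vp:=(\log N)^2,\qquad L:=\vp T^{1/2},\qquad\tau:=\vp L^{1/2},\qquad K:=\lceil L^{3/2}\rceil,\qquad\delta:=\vp^6/T.
\end{equation}
We will follow the first $K$ particles, which lie within $O(L)$ of the edge, for a time $\tau$. Every power of $\vp$ is negligible compared with every positive power of $T$.

\subsection{The two flows}

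We consider two solutions of \eqref{eq:dbm}. Each comes with a final time $S$ and a real point $\xi_*$.
\begin{itemize}
\item The flow $x$ has indices $2-i_0\leq j\leq N+1-i_0$ and initial data $x_j(0)=aV_{i_0+j-1}$. For it, $S:=T$ and $\xi_*:=a\xi_-$.
\item The flow $y$ has indices $1\leq j\leq N$ and initial data $y_j(0)=0$. For it, $S:=N^{1/3}$ and $\xi_*:=-N^{2/3}$.
\end{itemize}
By (A), the final configurations are distributed as $(a\lambda_{i_0+j-1})_j$ and $(N^{2/3}\mu_j)_j$. To couple the flows, take independent two-sided Brownian motions $(\tilde B_j)_{j\in\zz}$. Drive each flow by $B_j(s)=\tilde B_j(s-S)-\tilde B_j(-S)$, with its own value of $S$.

The letter $u$ will stand for either flow. Let $m_s(z):=\sum_j(u_j(s)-z)^{-1}$, with no factor $1/N$. It\^o's formula and symmetrization of the double sum give
\begin{equation}\label{eq:ito}
\dd m_s(z)=\Big(m_s(z)m_s'(z)+\frac12m_s''(z)\Big)\dd s-\sqrt2\sum_j\frac{\dd B_j}{(u_j-z)^2}.
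\end{equation}
Since the initial data may have repeated entries, we always apply It\^o's formula from a positive time and let that time decrease to $0$.

In both cases $T\leq S\leq N^{1/3}$, and
\begin{equation}\label{eq:norm}
Sm_0'(\xi_*)=1,\qquad S^3m_0''(\xi_*)=2,\qquad\min_j|u_j(0)-\xi_*|\geq cS^2.
\end{equation}
For $x$ this is Lemma~\ref{lem:fc} together with \eqref{eq:Egamma}. For $y$ it follows from $m_0(z)=-N/z$. Put $m_*:=m_0(\xi_*)$, and note that $|m_*|\leq(N/S)^{1/2}$ by the Cauchy--Schwarz inequality. Apply the identity
\[
\frac1{d-h}=\frac1d+\frac h{d^2}+\frac{h^2}{d^3}+\frac{h^3}{d^3(d-h)}
\]
with $d=u_j(0)-\xi_*$ and $h=Sw$, and sum over $j$. By \eqref{eq:norm}, for complex $|w|\leq cS$,
\begin{equation}\label{eq:taylor}
m_0(\xi_*+Sw)=m_*+w+w^2/S+O(|w|^3/S^2).
\end{equation}

We write times near the final one as $s=S+r$ with $-\tau\leq r\leq0$. The edge will be seen to follow the parabola
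\[
e(r):=\xi_*-(S+r)m_*+r^2/4.
\]
Here $e(0)=aE_-$ for $x$, and $e(0)=-2N^{2/3}$ for $y$. Multiplying \eqref{eq:taylor} by $S+r$, we find for $\xi=\xi_*+Sw$ that
\begin{equation}\label{eq:parabola}
\xi-(S+r)m_0(\xi)=e(r)-(w+r/2)^2+O\bigg(\frac{|r||w|^2+|w|^3}T\bigg).
\end{equation}
Finally, we pass to the moving frame by defining
\[
\hu_j(r):=u_j(S+r)-e(r),\qquad\hm_r(z):=e'(r)+\sum_j\frac1{\hu_j(r)-z}.
\]
Thus $r=0$ is the final time. Theorem~\ref{thm:main} will follow from the next estimate.

\begin{thm}\label{thm:dbm}
With overwhelming probability, $\max_{1\leq i\leq K}|\hx_i(0)-\hy_i(0)|\leq C\delta K$.
\end{thm}

\subsection{A priori estimates}

Each of the following three propositions holds for both flows, with overwhelming probability, simultaneously for all $r\in[-\tau,0]$. They are proved in Sections~\ref{sec:out}, \ref{sec:llproof} and~\ref{sec:rig}, respectively.

\begin{prop}[No distant outliers]\label{prop:out}
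We have $\hu_1(r)>-L$, and $\hu_j(r)\leq-L^3$ for $j\leq0$.
\end{prop}

For $z=E+\ii\eta$ with $\eta>0$, let
\[
Q(z):=\vp^4|z|^2/T,\qquad\D:=\big\{z:L\leq|z|\leq L^3,\ \eta\Re\sqrt z\geq Q(z)\big\}.
\]

\begin{prop}[Local law]\label{prop:ll}
For all $z\in\D$ we have $|\hm_r(z)-\ii\sqrt z|\leq Q(z)/\eta$.
\end{prop}

\begin{prop}[Rigidity]\label{prop:rig}
Let $q_j:=(3\pi j/2)^{2/3}$. For $K\leq j\leq K^2$ we have $|\hu_j(r)-q_j|\leq\delta j$.
\end{prop}

In this range $\delta j=o(q_j)$, because $\delta K^{2/3}=o(1)$. Since $2<(3\pi/2)^{2/3}<3$, Propositions~\ref{prop:out} and~\ref{prop:rig} imply
\begin{equation}\label{eq:where}
-L<\hu_i\leq3L\quad\text{for }1\leq i\leq K,\qquad|\hu_j|\geq L^2\quad\text{for }j\notin[1,K^2].
\end{equation}

\subsection{Maximum principle}

We work on the event where the three propositions hold for both flows. The rest of this section is deterministic. Let
\[
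v_j(r):=\hx_j(r)-\hy_j(r),\qquad M(r):=\max_{1\leq i\leq K}v_i(r).
\]
The Brownian terms cancel in $v_i$, which is therefore continuously differentiable on $[-\tau,0]$. By \eqref{eq:split}, the drift of $\hu_i$ equals $-\Re\hm_r(\hu_i+\ii L)+\sum_{j\neq i}g(\hu_i-\hu_j)$. Marking the flow by a superscript, we get
\begin{equation}\label{eq:vi}
v_i'=\Re\big[\hm^y_r(\hy_i+\ii L)-\hm^x_r(\hx_i+\ii L)\big]+\sum_{j\neq i}g(\hx_i-\hx_j)-\sum_{j\neq i}g(\hy_i-\hy_j).
\end{equation}

\begin{lem}\label{lem:max}
If $1\leq i\leq K$ and $v_i(r)=M(r)\geq16\delta K$, then $v_i'(r)\leq-cL^{-1/2}M(r)+C\delta L$.
\end{lem}

\begin{proof}
We start with the first term of \eqref{eq:vi}. By \eqref{eq:where}, the points $\hx_i+\ii L$ and $\hy_i+\ii L$ lie in $\D$, and $Q/\eta\leq\delta L$ at both. By Proposition~\ref{prop:ll}, this term equals
\[
\Im\sqrt{\hx_i+\ii L}-\Im\sqrt{\hy_i+\ii L}+O(\delta L).
\]
For $|E|\leq3L$ we have
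\[
\partial_E\Im\sqrt{E+\ii L}=-\frac{\Im\sqrt{E+\ii L}}{2|E+\ii L|}\leq-cL^{-1/2}.
\]
As $\hx_i-\hy_i=M>0$, the first term is at most $-cL^{-1/2}M+C\delta L$.

Next consider the indices $1\leq j\leq K^2$, $j\neq i$. The numbers $\hx_i-\hx_j$ and $\hy_i-\hy_j$ have the same sign, and their difference is $v_i-v_j$. The function $g$ is decreasing on each half-line. Hence
\[
g(\hx_i-\hx_j)-g(\hy_i-\hy_j)\leq0\qquad\text{whenever }v_j\leq v_i.
\]
Suppose instead that $v_j>v_i$. Then $j>K$, and Proposition~\ref{prop:rig} gives $2\delta j\geq v_j>16\delta K$. So $j>8K$ and $q_j>4q_K$. By Proposition~\ref{prop:rig} again, both $\hx_j-\hx_i$ and $\hy_j-\hy_i$ are at least $q_j/2$. Since $|g'(d)|\leq3L^2d^{-4}$, all such indices together contribute at most
\[
C\sum_{j>8K}\frac{L^2}{q_j^4}\,\delta j\leq C\delta L^2K^{-2/3}\leq C\delta L.
\]

The remaining indices are treated separately for each flow. From $|g(d)|\leq L^2|d|^{-3}$, \eqref{eq:where} and Proposition~\ref{prop:ll} at $\ii L^2\in\D$,
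\[
\sum_{j\notin[1,K^2]}|g(\hu_i-\hu_j)|\leq\sum_j\frac C{\hu_j^2+L^4}=\frac C{L^2}\Im\hm_r(\ii L^2)\leq\frac CL\leq C\delta L.
\]
Adding the three bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dbm} and~\ref{thm:main}}

The function $M$ is Lipschitz, and its right derivative is $v_i'$ for one of the indices $i$ at which the maximum is attained. By Lemma~\ref{lem:max} and $L^{3/2}\leq K$, there is a constant $C_1$ such that this derivative is at most $-cL^{-1/2}M$ whenever $M\geq C_1\delta K$. By \eqref{eq:where} we have $M(-\tau)\leq4L$. Therefore
\[
M(0)\leq\max\big\{C_1\delta K,\ 4Le^{-c\tau/\sqrt L}\big\}=\max\big\{C_1\delta K,\ 4Le^{-c\vp}\big\}=C_1\delta K.
\]
The argument is symmetric in $x$ and $y$, so Theorem~\ref{thm:dbm} follows.

The vectors $\hx(0)$ and $\hy(0)$ have the laws of the two vectors compared in \eqref{eq:main}. Since $T\asymp(Nt^3)^{1/3}$, we have $K\geq(Nt^3)^{1/4}$ and
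\[
C\delta K\leq C\vp^{15/2}T^{-1/4}\leq\vp^8(Nt^3)^{-1/12}.
\]
This proves \eqref{eq:main}. The estimate \eqref{eq:mainF} follows because $Nt^3\geq N^{3\eps}$. \qed

\section{Absence of distant outliers}\label{sec:out}

In this section we prove Proposition~\ref{prop:out}. With overwhelming probability, no entry of $W$ moves by more than $1/N$ on any subinterval of $[0,N^{1/3}]$ of length $N^{-3}$. By (A) and Weyl's inequality, no particle then moves by more than $1$ on such an interval. Moreover $|e'(r)|\leq N$. Taking a union bound over a grid of mesh $N^{-3}$, we see that the bound on $\hu_1$ will follow once we show, for each fixed $r$ and uniformly in $r$, that
\begin{equation}\label{eq:fixedr}
\hu_1(r)\geq-L/2\quad\text{with overwhelming probability.}
\end{equation}

For the flow $y$ there are no indices $j\leq0$, and $y_1(S+r)$ has the law of $\sqrt{N(S+r)}\,\mu_1$. Here $N=S^3$ and $m_*=S$. As $r\leq0$,
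\[
-2\sqrt{N(S+r)}=-2S^2\sqrt{1+r/S}\geq-2S^2-rS+r^2/4=e(r).
\]
So \eqref{eq:fixedr} follows from (B) with $h=L/2$.

We turn to the flow $x$. By (B) and the same grid, $\sup_{s\leq T}\|W(s)\|\leq3\sqrt{NT}+1=o(a)$ with overwhelming probability. Initially $x_j<-a$ for $j\leq0$, and $x_j>-a\eta_*$ for $j\geq1$. By Weyl's inequality, with overwhelming probability $x(s)$ remains up to time $T$ in the open set
\[
\Omega:=\{x:\ x_j<-3a/4\text{ for }j\leq0,\quad x_j>-a/4\text{ for }j\geq1\}.
\]
Since $|e(r)|\leq a|E_-|+\tau(N/T)^{1/2}+\tau^2=o(a)$ and $L^3=o(a)$, this proves the claim about $j\leq0$. It remains to prove \eqref{eq:fixedr}.

\subsection{The barrier}

For $x\in\Omega$ and $0<\rho<2T$, define
\[
\Psi(\xi;\rho,x):=\xi-\sum_j\frac\rho{x_j-\xi},\qquad\Phi(\rho,x):=\max\Big\{\Psi(\xi;\rho,x):-a/2\leq\xi<\min_{j\geq1}x_j\Big\}.
\]
The number $\Phi(\rho,x)$ is the position of the edge that the free convolution predicts after a further time $\rho$. We show that this prediction cannot decrease much along the flow.

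On the interval in the definition of $\Phi$, the function $\partial_\xi\Psi=1-\rho\sum_j(x_j-\xi)^{-2}$ is concave. It is at least $1-32t>0$ at the left endpoint and tends to $-\infty$ at the right endpoint. Hence it has a single zero $\zeta$, this zero is simple, and the maximum is attained there. By the implicit function theorem, $\Phi$ is smooth. The equation for $\zeta$ reads
\begin{equation}\label{eq:pj}
\sum_jp_j=1,\qquad p_j:=\frac\rho{(x_j-\zeta)^2}.
\end{equation}
Freeze $\zeta$ at its value at a given point $(\rho,x)$. Near that point $\Phi\geq\Psi(\zeta;\cdot,\cdot)$, with equality at the point itself. There the two functions therefore have the same first derivatives, and $\partial_{x_j}^2\Phi\geq\partial_{x_j}^2\Psi$. In particular $\partial_{x_j}\Phi=p_j$.

\subsection{Proof of \eqref{eq:fixedr} for the flow $x$}

Let $s_1:=T+r$ and $\rho:=s_1-s$. Consider $\Phi_s:=\Phi(\rho,x(s))$ for $s<s_1$, up to the exit time from $\Omega$. By the last paragraph, the drift of $\Phi_s$ is at least that of $\Psi=\zeta-\rho m_s(\zeta)$ with $\zeta$ frozen. We compute the latter from \eqref{eq:ito}. Since $\rho m_s'(\zeta)=1$ by \eqref{eq:pj}, it is
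\[
m_s(\zeta)-\rho\Big(m_s(\zeta)m_s'(\zeta)+\frac12m_s''(\zeta)\Big)=-\sum_j\frac\rho{(x_j-\zeta)^3}\geq-\rho^{-1/2}\sum_jp_j^{3/2}\geq-\rho^{-1/2}.
\]
The integral of $\rho^{-1/2}$ over $[0,s_1]$ is at most $2\sqrt T\leq L/8$. The martingale part of $\Phi_s$ is $\sqrt2\sum_j\int p_j\,\dd B_j$. By \eqref{eq:pj} its quadratic variation is at most $2T$, so it reaches $-L/8$ with probability at most $e^{-\vp^2/256}$. Thus, with overwhelming probability,
\begin{equation}\label{eq:barrier}
\Phi_s\geq\Phi_0-L/4\qquad\text{for all }s<s_1.
\end{equation}

We now evaluate both sides. By the Cauchy--Schwarz inequality and \eqref{eq:pj}, we have $|\rho m_s(\zeta)|\leq\sqrt{N\rho}$. Hence $\Phi_s\leq x_1(s)+\sqrt{N\rho}$, and the right side tends to $x_1(s_1)$ as $s\uparrow s_1$.

For $\Phi_0$ we use the trial point $\xi=\xi_*-Tr/2$. It lies in $[-a/2,x_1(0))$, because $|\xi_*|=o(a)$, $\xi_*\leq x_1(0)-cT^2$ and $T\tau=o(T^2)$. By \eqref{eq:parabola} with $w=-r/2$,
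\[
\Phi_0\geq\xi-s_1m_0(\xi)=e(r)+O(\tau^3/T)=e(r)+o(1).
\]
With \eqref{eq:barrier} this gives $x_1(s_1)\geq e(r)-L/2$, which is \eqref{eq:fixedr}. \qed

\section{Local law and rigidity}\label{sec:ll}

\subsection{Estimate along a characteristic}

The following lemma holds for any deterministic initial data.

\begin{lem}\label{lem:char}
Fix $\xi$ with $\Im\xi>0$. Let $b:=\Im m_0(\xi)$, $z_s:=\xi-sm_0(\xi)$ and $\eta_s:=\Im z_s$. With probability at least $1-e^{-(\log N)^3/32}$,
\[
|m_s(z_s)-m_0(\xi)|\leq\vp/\eta_s\qquad\text{for all $s\geq0$ such that }b\eta_s\geq\vp^2.
\]
\end{lem}

\begin{proof}
We may assume $b\eta_0\geq\vp^2$. Let $Y_s:=\eta_s(m_s(z_s)-m_0(\xi))$ and $R_j:=(u_j(s)-z_s)^{-1}$. Since $\partial_s\eta_s=-b$, \eqref{eq:ito} gives
\[
\dd Y_s=Y_s\Big(\sum_jR_j^2-\frac b{\eta_s}\Big)\dd s+\eta_s\sum_jR_j^3\,\dd s-\sqrt2\,\eta_s\sum_jR_j^2\,\dd B_j,\qquad Y_0=0.
\]
Stop the process when $|Y_s|=\vp$ or $b\eta_s=\vp^2$, whichever happens first. Until then,
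\[
\eta_s|R_j|\leq1,\qquad\sum_j|R_j|^2=\frac{\Im m_s(z_s)}{\eta_s}\leq\frac b{\eta_s}+\frac\vp{\eta_s^2}\leq\frac{2b}{\eta_s}.
\]
Apply It\^o's formula to $(1+|Y_s|^2)^{1/2}$. As a function of $Y\in\rr^2$, its gradient is a nonnegative multiple of $Y$, and its gradient and Hessian have norm at most $1$. Its drift is therefore at most
\[
\vp\cdot\frac\vp{\eta_s^2}+\eta_s\sum_j|R_j|^3+\eta_s^2\sum_j|R_j|^4\leq\frac{5b}{\eta_s}.
\]
Its quadratic variation grows at rate at most $2\eta_s^2\sum_j|R_j|^4\leq4b/\eta_s$. Up to the stopping time,
\[
\int_0^s\frac b{\eta_{s'}}\,\dd s'=\log\frac{\eta_0}{\eta_s}\leq\log N,
\]
because $1\leq b\eta_s\leq b\eta_0\leq N$. So $|Y_s|$ can reach $\vp$ only if a martingale with quadratic variation at most $4\log N$ reaches $\vp-1-5\log N\geq\vp/2$. The probability of this is at most $e^{-\vp^2/(32\log N)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ll}}\label{sec:llproof}

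With overwhelming probability, the conclusion of Lemma~\ref{lem:char} holds for all the points $\xi=\xi_*+Sw$ with $w\in N^{-1}(\zz+\ii\zz)$, $\Im w>0$ and $|w|\leq N$. We work on this event.

Let $r\in[-\tau,0]$ and $z=E+\ii\eta\in\D$. From $\eta\Re\sqrt z\geq Q(z)$, together with $\eta\leq|z|$ and $\Re\sqrt z\leq|z|^{1/2}$, we get
\begin{equation}\label{eq:Dlower}
\Re\sqrt z\geq\vp^4|z|/T,\qquad\eta\geq\vp^4|z|^{3/2}/T.
\end{equation}
Choose a lattice point $w$ within $1/N$ of $-r/2+\ii\sqrt z$. Then $\Im w>0$ by \eqref{eq:Dlower}, and
\[
|r|,\,|w|\leq\vp|z|^{1/2}\leq\vp L^{3/2}=o(T).
\]
Let $s=S+r$, and let $\xi,b,z_s,\eta_s$ be associated with $w$ as above. Since $e'(r)=-m_*+r/2$, the expansions \eqref{eq:taylor} and \eqref{eq:parabola} give
\begin{equation}\label{eq:approx}
m_0(\xi)+e'(r)=\ii\sqrt z+O(\vp^2|z|/T),\qquad z_s=e(r)+z+O(\vp^3|z|^{3/2}/T).
\end{equation}
By \eqref{eq:Dlower}, these errors are $o(\Re\sqrt z)$ and $o(\eta)$, respectively. Hence $b=(1+o(1))\Re\sqrt z$ and $\eta_s=(1+o(1))\eta$. In particular $b\eta_s\geq Q(z)/2\geq\vp^2$, and Lemma~\ref{lem:char} yields
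\begin{equation}\label{eq:atzs}
|m_s(z_s)-m_0(\xi)|\leq2\vp/\eta,\qquad\Im m_s(z_s)\leq2b\leq C|z|^{1/2}.
\end{equation}
It remains to move from $z_s$ to $e(r)+z$. These points are $o(\eta)$ apart, so $|u_j-e(r)-z|\geq|u_j-z_s|/2$ for every $j$. Consequently,
\begin{equation}\label{eq:move}
|m_s(e(r)+z)-m_s(z_s)|\leq2|e(r)+z-z_s|\,\frac{\Im m_s(z_s)}{\eta_s}\leq\frac{C\vp^3|z|^2}{T\eta}.
\end{equation}
We have $\hm_r(z)=e'(r)+m_s(e(r)+z)$. Combining \eqref{eq:approx}--\eqref{eq:move}, and using $|z|^2\geq T$ and $\eta\leq|z|$, we obtain
\[
|\hm_r(z)-\ii\sqrt z|\leq\frac{C\vp^3|z|^2}{T\eta}\leq\frac{Q(z)}\eta.\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:rig}}\label{sec:rig}

We work on the event where Propositions~\ref{prop:out} and~\ref{prop:ll} hold, and fix $r$. Let $n(E):=\#\{j\geq1:\hu_j(r)\leq E\}$. We claim that
\begin{equation}\label{eq:count}
\Big|n(E)-\frac2{3\pi}E^{3/2}\Big|\leq\frac{\vp^5E^2}T,\qquad L\leq E<4L^2.
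\end{equation}
The proposition follows from this. Indeed, let $K\leq j\leq K^2$ and $E=q_j\pm\delta j=(1+o(1))q_j$. Then $\frac2{3\pi}E^{3/2}$ differs from $j$ by at least $c\delta jq_j^{1/2}\geq c\vp^6q_j^2/T$, which exceeds the error in \eqref{eq:count}. So $n(q_j-\delta j)<j<n(q_j+\delta j)$, as required.

To prove \eqref{eq:count} we may assume, by right continuity, that $E$ is not a particle. By Proposition~\ref{prop:out}, $-E$ is not a particle either, and $n(E)$ is the number of particles in $(-E,E)$. Let $\Gamma$ be the polygonal path with successive vertices $-E$, $-E+\ii E$, $E+\ii E$, $E$. For real $p\neq\pm E$, the quantity $\Im\int_\Gamma(p-z)^{-1}\dd z$ equals $\pi$ if $|p|<E$, and $0$ otherwise. Also $\Im\int_\Gamma\ii\sqrt z\,\dd z=\frac23E^{3/2}$. Hence
\begin{equation}\label{eq:contour}
n(E)-\frac2{3\pi}E^{3/2}=\frac1\pi\Im\int_\Gamma\Delta(z)\,\dd z,\qquad\Delta(z):=\hm_r(z)-\ii\sqrt z.
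\end{equation}

Let $A:=2\vp^4E^2/T$, so that $Q\leq A$ on $\Gamma$ and $A=o(E^{3/2})$. On each vertical side, $\eta\Re\sqrt{\pm E+\ii\eta}$ increases with $\eta$ from $0$ to a value at least $cE^{3/2}$. Let $z_\pm=\pm E+\ii\eta_\pm$ be the point where it equals $A$. Then $\eta_\pm\geq A/(2\sqrt E)\geq E/N$. The part of $\Gamma$ between $z_-$ and $z_+$ lies in $\D$, so $|\Delta(z)|\leq A/\Im z$ there. Its contribution to the integral is at most $2A+2A\log N$.

For the two remaining segments we use an elementary inequality. For real $d$ and $\eta>0$,
\[
\int_0^\eta\Big|\frac d{d^2+h^2}-\frac d{d^2+\eta^2}\Big|\,\dd h\leq\frac{\eta^2}{d^2+\eta^2}\int_0^\infty\frac{|d|\,\dd h}{d^2+h^2}\leq\frac\pi2\,\frac{\eta^2}{d^2+\eta^2}.
\]
Summing this over the particles shows that $f=\hm_r$ satisfies
\[
\int_0^{\eta_\pm}\big|\Re f(\pm E+\ii h)-\Re f(z_\pm)\big|\,\dd h\leq\frac\pi2\,\eta_\pm\Im f(z_\pm).
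\]
Integrating it shows the same for $f(z)=\ii\sqrt z=\frac1\pi\int_0^\infty\big(\frac1{p-z}-\frac1p\big)\sqrt p\,\dd p$. Now $\eta_\pm|\Delta(z_\pm)|\leq A$ and $\eta_\pm\Re\sqrt{z_\pm}=A$, and hence $\eta_\pm\Im\hm_r(z_\pm)\leq2A$. Therefore
\[
\Big|\int_0^{\eta_\pm}\Re\Delta(\pm E+\ii h)\,\dd h\Big|\leq A+\frac\pi2(2A+A).
\]
Up to sign, these integrals are the contributions of the two segments to $\Im\int_\Gamma\Delta\,\dd z$. Thus \eqref{eq:contour} is $O(A\log N)$, which proves \eqref{eq:count}. \qed

\section{Analysis of the free convolution}\label{sec:fc}

We prove Lemma~\ref{lem:fc}. Let $2\eta_*\leq\eta\leq1/2$. No $V_i$ lies in $[-1,-\eta_*]$, so $|V_i+\eta|\geq\eta/2$ for all $i$. It follows that $(V_i+\eta)^2\asymp V_i^2+\eta^2$. By \eqref{eq:axis},
\begin{equation}\label{eq:mprime}
m_V'(-\eta)=\frac1N\sum_i\frac1{(V_i+\eta)^2}\asymp\frac{\Im m_V(\ii\eta)}\eta\asymp\eta^{-1/2}.
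\end{equation}
The function $tm_V'$ is convex on $[-1/2,-2\eta_*]$. By \eqref{eq:mprime} and the assumption on $t$, it is less than $1$ at the left endpoint and greater than $1$ at the right endpoint. It therefore equals $1$ at exactly one point $\xi_-$. From \eqref{eq:mprime} we get $-\xi_-\asymp t^2$, and then $\min_i|V_i-\xi_-|\geq|\xi_-|/2\geq ct^2$. This gives the upper bound
\[
|m_V''(\xi_-)|\leq\frac{2m_V'(\xi_-)}{\min_i|V_i-\xi_-|}\leq Ct^{-3}.
\]
For the lower bound, use \eqref{eq:mprime} to choose a constant $C_2>1$ with $m_V'(C_2\xi_-)\leq1/(2t)$. By convexity,
\[
m_V''(\xi_-)\geq\frac{m_V'(\xi_-)-m_V'(C_2\xi_-)}{(C_2-1)|\xi_-|}\geq ct^{-3}.\qquad\qed
\]

\end{document}
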